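\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of negative regularity mixing\\ for random volume preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian, Flynn and Punshon-Smith gave criteria under which volume preserving diffeomorphisms driven by a Markov chain make the $H^{-\delta}$ norm of every mean-zero $H^{-\delta}$ scalar decay exponentially in expectation. We give a short proof of their theorem that needs no pseudo-differential calculus. Its main step is a deterministic inequality for a single $C^2$ diffeomorphism, obtained from Plancherel's theorem, the chain rule in $H^1$, and interpolation. The proof also removes a weight from the conclusion, and gives moments of any order if $\delta$ is allowed to depend on the order.
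\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about a scalar $f_n=f_0\circ(\phi^n)^{-1}$ transported by random volume preserving diffeomorphisms $\phi^n$ of a closed Riemannian manifold. The model case is the advection equation
\[
\partial_t f_t+u_t\cdot\nabla f_t=0,
\]
sampled at integer times, where the divergence-free velocity $(u_t)$ is a Markov process and $\phi^t$ is its flow. For many such models, mean-zero scalars are known to obey an almost-sure bound $\|f_n\|_{H^{-1}}\le D(\omega)e^{-\gamma n}\|f_0\|_{H^1}$; see \cite{DKK,BBPS,BCZG,CR}. This bound loses derivatives. Bedrossian, Flynn and Punshon-Smith \cite{BFPS} showed that there is no loss on average: for small $\delta>0$, the expectation of $\|f_n\|_{H^{-\delta}}$ is exponentially small compared with $\|f_0\|_{H^{-\delta}}$. This property, negative regularity mixing, has since been shown to be stable under perturbations, with applications to active scalars and enhanced dissipation \cite{ACF}.

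The proof in \cite{BFPS} is microlocal, in the tradition of \cite{FRS}. Our aim is to prove the same theorem, in the same generality, from Plancherel's theorem, H\"older's inequality and interpolation between weighted $L^2$ spaces. We first recall the setting and state the result. Section \ref{sec:comments} then describes the proof and compares it with earlier work.

\subsection{Abstract framework and statement of the result}

The framework and the three assumptions are those of \cite[Section 1.1]{BFPS}. Let $M$ be a smooth compact Riemannian manifold without boundary, of dimension $d$ and volume $1$. Let $(u_n)$ be a Markov chain on a Polish space $U$, with stationary measure $\pi$. At its $j$th step the chain produces a volume preserving $C^{k_0}$ diffeomorphism $\phi_j$ of $M$, where $k_0\ge2$, and we put
\[
\phi^n=\phi_n\circ\dots\circ\phi_1,\qquad f_n=f_0\circ(\phi^n)^{-1}.
\]
We write $\E_u$ for expectation when $u_0=u$, and $\cF_n$ for the history up to time $n$. The Markov property says that, given $\cF_n$, the sequence $(u_{n+j},\phi_{n+j})_{j\ge1}$ has the law of $(u_j,\phi_j)_{j\geq1}$ started from $u_n$. The case of iid maps is the one where $U$ is a point.

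\subsubsection{Lyapunov structure}

A \emph{Lyapunov function} is a function $V:U\to[1,\infty)$ with bounded sublevel sets such that $\E_uV(u_1)\le cV(u)+C$ for some $c<1$. The quantity $\cQ_k(\phi)\ge1$ measures the derivatives of $\phi$ and $\phi^{-1}$ of order at most $k$; it is defined in Appendix \ref{app}.

\begin{assumption}[Lyapunov structure]\label{ass:lyap}
There are Lyapunov functions $V_{\beta,\eta}$, for $\beta\ge1$ and $\eta\in(0,1)$, with $V_{\beta,\eta}^a=V_{a\beta,a\eta}$ for $0<a<1/\eta$, and a number $a_*>1$ with the following property. To each $\beta\ge1$, $1\le k\le k_0$ and $b\ge0$ there corresponds $\beta(k,b)\ge\beta$, with $\beta(1,b)=\beta$, such that for all $\eta\in(0,1/a_*)$,
\begin{equation}\label{eq:A1}
\E_u\Big[\big(\cQ_k(\phi_1)^b\,V_{\beta,\eta}(u_1)\big)^{a_*}\Big]\lesssim_{b,k,\beta,\eta}V_{\beta(k,b),\eta}(u).
\end{equation}
\end{assumption}

As in \cite{BFPS}, the family is understood to be nondecreasing in $\beta$; see Remark \ref{rem:mono}.

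\subsubsection{The linearization and projective process}

Let $\check A^n_x=(D_x\phi^n)^{-\top}$, acting on $T^*_xM$. For a point $(x,v)$ of the unit cotangent bundle $S^*M$, put $x_n=\phi^n(x)$ and $v_n=\check A^n_xv/|\check A^n_xv|$. The twisted operator
\[
\hat P^p\psi(u,x,v)=\E_u\big[|\check A^1_xv|^{-p}\,\psi(u_1,x_1,v_1)\big]
\]
acts boundedly on the space $\mathrm{Lip}_V$ of functions of $\zeta=(u,x,v)\in U\times S^*M$ with norm
\[
\|\psi\|_{\mathrm{Lip}_V}=\sup_\zeta\frac{|\psi(\zeta)|}{V(u)}+\sup_{\zeta\ne\zeta'}\frac{|\psi(\zeta)-\psi(\zeta')|}{(V(u)+V(u'))\dist(\zeta,\zeta')}.
\]
Here $V$ is any $V_{\beta,\eta}$ with $\eta<1/a_*$, as in \cite[Section 3.2]{BFPS}.

\begin{assumption}[Spectral gap]\label{ass:gap}
There is $p_0>0$ such that: (i) for $|p|\le p_0$, the operator $\hat P^p$ on $\mathrm{Lip}_V$ has a simple eigenvalue $e^{-\Lambda(p)}$, and the rest of its spectrum lies in a disc about $0$ of smaller radius; (ii) $\Lambda(p)>0$ for $0<p<p_0$; (iii) the spectral projection $\psi_p$ of $\mathbf 1$ onto the leading eigenspace has a positive lower bound over each bounded subset of $U$.
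\end{assumption}

We will use only that $\hat P^p$ has spectral radius less than $1$ for one small $p>0$.

\subsubsection{Two point geometric ergodicity}

\begin{assumption}[Two point motion]\label{ass:2pt}
For all small $p>0$, all $\beta\ge1$ and all $\eta\in(0,1)$, the chain $(u_n,\phi^n(x),\phi^n(y))$, $x\ne y$, has a Lyapunov function $\mathcal V_p\approx(\dist(x,y)^{-p}\vee1)V_{\beta,\eta}(u)$, and there is $\gamma>0$ such that for continuous $\varphi$,
\[
\Big|\E_u\varphi(u_n,\phi^n(x),\phi^n(y))-\int\varphi\,\dee\pi\,\dee x'\,\dee y'\Big|\lesssim e^{-\gamma n}\,\mathcal V_p(u,x,y)\,\sup\frac{|\varphi|}{\mathcal V_p}.
\]
\end{assumption}

We will use this for a single bounded $\varphi$, which does not depend on $u$.

\subsubsection{Main result}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:lyap}--\ref{ass:2pt} hold. There are $\mu>0$, $\delta\in(0,1)$, $\beta_*\ge1$ and $\eta_0>0$ such that, for every $V=V_{\beta_*,\eta}$ with $0<\eta\le\eta_0$, every mean-zero $f_0\in H^{-\delta}$, every $u\in U$ and every $n\ge0$,
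\begin{equation}\label{eq:main}
\E_u\|f_n\|_{H^{-\delta}}^2\lesssim_\eta V(u)\,e^{-2\mu n}\|f_0\|_{H^{-\delta}}^2.
\end{equation}
\end{theorem}

Since $V\ge1$, this estimate and Jensen's inequality give, for $0<q\le2$,
\[
\E_u\big[V(u_n)^{-1}\|f_n\|_{H^{-\delta}}^2\big]\lesssim V(u)e^{-2\mu n}\|f_0\|_{H^{-\delta}}^2,
\qquad
\E_u\|f_n\|_{H^{-\delta}}^q\lesssim V(u)^qe^{-q\mu n}\|f_0\|_{H^{-\delta}}^q .
\]
These are the two assertions of \cite[Theorem 1.8]{BFPS}, where $q<2$ is required.

\begin{remark}\label{rem:mono}
Monotonicity of $V_{\beta,\eta}$ in $\beta$ is not listed among the assumptions of \cite{BFPS}. It is used there (for instance at the end of the proof of Lemma 4.1) and holds in the examples. We need it only in the last step of the proof, to make $\mu$ and $\delta$ independent of $\eta$. Without it, our proof still gives \eqref{eq:main} for each $\eta<1/(6a_*)$, with $\mu$ and $\delta$ depending on $\eta$.
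\end{remark}

Moments of order $q>2$ are left open in \cite[Remark 1.9]{BFPS}. They follow at once if $\delta$ may depend on $q$.

\begin{corollary}[Higher moments]
In the setting of Theorem \ref{thm:main}, let $q>2$ and $\theta=1/(q-1)$. Then for every mean-zero $f_0\in H^{-\theta\delta}$,
\[
\E_u\|f_n\|_{H^{-\theta\delta}}^q\lesssim_{\eta,q}V(u)\,e^{-q\theta\mu n}\|f_0\|_{H^{-\theta\delta}}^q .
\]
\end{corollary}

\begin{proof}
On mean-zero data, the linear map $f_0\mapsto f_n$ has norm $1$ from $L^2$ to $L^{2q}(\Omega;L^2)$, and norm $\lesssim V(u)^{1/2}e^{-\mu n}$ from $H^{-\delta}$ to $L^2(\Omega;H^{-\delta})$. As $\frac1q=\frac{1-\theta}{2q}+\frac\theta2$, complex interpolation \cite[Theorems 4.1.2 and 5.1.2]{BL} shows that its norm from $H^{-\theta\delta}$ to $L^q(\Omega;H^{-\theta\delta})$ is $\lesssim V(u)^{\theta/2}e^{-\theta\mu n}$. Finally, $q\theta/2\le1$.
\end{proof}

\subsection{Comments on the proof of Theorem \ref{thm:main}}\label{sec:comments}

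A wave packet at $x$ with large frequency $\xi$ is carried by $\phi$ to one with frequency $(D_x\phi)^{-\top}\xi$. Assumption \ref{ass:gap} therefore suggests that high frequencies contract in $H^{-\delta}$ on average, and the main task is to prove this. In \cite{BFPS} it is done by quantizing $|\xi|^{-p}\psi_p$. That requires a quantitative lower bound on $\psi_p$, a frequency-dependent mollification, symbol estimates to high order, and forms of Egorov's theorem and G\aa rding's inequality that track the dependence on $u$ and $\phi$.

We replace all of these by one deterministic inequality, Proposition \ref{prop:key}. Given $f$ and a length $r$, there is a positive measure $\nu$ on $S^*M$, of mass $\lesssim\|f\|_{H^{-\delta}}^2$, such that
\[
\|f\circ\phi^{-1}\|_{H^{-\delta}}^2\lesssim\int_{S^*M}|(D_x\phi)^{-\top}v|^{-2\delta}\,\dee\nu(x,v)+C_{\phi,r}\|f\|_{H^{-1}}^2
\]
whenever $\phi$ is nearly affine at scale $r$. The measure does not depend on $\phi$, so an expectation passes through the integral. The implicit constant does not depend on $\phi$ either, so it is overcome by taking $\phi=\phi^N$ with $N$ large. Since no sharp constant is needed, the inequality can be proved by duality and interpolation from an estimate in $H^1$, where the chain rule does the work of Egorov's theorem.

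Several ingredients come from earlier work. The division into a short time estimate for high frequencies and a long time estimate for low frequencies is that of \cite{BFPS}. Our Lemma \ref{lem:low} is a variant of their Lemma 4.2, proved by the same idea, and it uses the two point motion as in \cite{DKK,BBPS}. The use of the plain Sobolev norm at one large time appears in the work of DeWitt and Dolgopyat \cite{DD}; see also Tsujii \cite{Tsujii22}. They treat iid maps with compactly supported law in $C^\infty$, by means of the pseudo-differential calculus. Localizing at a scale chosen after the time, and estimating compositions by interpolation, are devices used for deterministic maps by Baladi and Gou\"ezel \cite{BG} and by Thomine \cite{Thomine}. Wave packet transforms are classical \cite{CF}, and are applied to transfer operators in \cite{Tsujii10}.

Lasota--Yorke inequalities on negative Sobolev spaces are also known for random maps of finite smoothness: see \cite{BO} for maps driven by a Gibbs state, and \cite{BZ} for compactly supported iid laws. The paper \cite{BC} gives a direct Fourier argument for strong alternating shears. The paper \cite{ACF} shows how to iterate a finite time contraction under a super-Lyapunov condition, taking the contraction as a hypothesis. We know of no proof of the general theorem other than the one in \cite{BFPS}. The contribution here is Proposition \ref{prop:key} with its short proof. Its explicit dependence on $\phi$ reduces the treatment of unbounded, Markov driven maps to H\"older's inequality.

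Section \ref{sec:measure} proves Proposition \ref{prop:key} and Section \ref{sec:mixing} deduces the theorem. Appendix \ref{app} fixes notation and states the interpolation theorem. No result of \cite{BFPS} is used.

\section{Constructing the measure}\label{sec:measure}

Nothing in this section is random, and implicit constants depend only on $M$ and its fixed atlas. Let $r_0$ be the minimum of $1$ and half the injectivity radius.

\begin{proposition}\label{prop:key}
Let $\delta\in(0,1)$, $r\in(0,r_0]$ and $f\in L^2(M)$. There is a positive measure $\nu$ on $S^*M$, of mass $\lesssim\|f\|_{H^{-\delta}}^2$, such that for every volume preserving $C^2$ diffeomorphism $\phi$, with $Q=\cQ_2(\phi)$,
\begin{equation}\label{eq:key}
\|f\circ\phi^{-1}\|_{H^{-\delta}}^2\lesssim(1+rQ^3)^{2\delta}\int_{S^*M}|(D_x\phi)^{-\top}v|^{-2\delta}\,\dee\nu(x,v)+r^{-2}Q^4\|f\|_{H^{-1}}^2 .
\end{equation}
\end{proposition}

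\begin{proof}
The geodesic flow on $TM$ preserves the measure $\dee z\,\dee x$ (Liouville's theorem) and the length $|z|$. Hence, for any radial $\kappa\ge0$ on $\R^d$ and any $h\ge0$ on $M$,
\begin{equation}\label{eq:liouville}
\int_M\int_{T_xM}\kappa(z)\,h(\exp_xz)\,\dee z\,\dee x=\int_{\R^d}\kappa\,\cdot\int_Mh .
\end{equation}
Fix a smooth radial $\chi\geq0$ supported in the unit ball with $\int\chi^2=1$, and let $\chi_r(z)=r^{-d/2}\chi(z/r)$. The radial function $\kappa_r=\chi_r^2+r^2|\nabla\chi_r|^2$ has integral independent of $r$. Define the windowed Fourier transform
\[
Wf(x,\xi)=(2\pi)^{-d/2}\int_{T_xM}e^{-i\xi\cdot z}\,\chi_r(z)\,f(\exp_xz)\,\dee z,\qquad(x,\xi)\in T^*M .
\]
By Plancherel's theorem and \eqref{eq:liouville}, $W$ is an isometry from $L^2(M)$ into $L^2(T^*M)$. Put $m(\xi)=r^{-1}+|\xi|$, and let $\nu$ be the image of the measure $m^{-2\delta}|Wf|^2\,\dee\xi\,\dee x$ under $(x,\xi)\mapsto(x,\xi/|\xi|)$.

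\medskip\noindent\emph{Step 1: the mass of $\nu$.}
Write $f=h+\Div X$, where $h=(1-\Delta)^{-1}f$ and $X=-\nabla h$, so that $\|h\|_{L^2}^2+\|X\|_{L^2}^2=\|f\|_{H^{-1}}^2$. In normal coordinates $z$ at $x$ we have $\Div X=\sum_j\partial_jX^j+O(|X|)$, and so
\[
\chi_rf=\sum_j\partial_j(\chi_rX^j)+R,\qquad|R|\lesssim(\chi_r+|\nabla\chi_r|)(|h|+|X|).
\]
Apply Plancherel's theorem, using $|\xi|/m\le1$ for the sum and $1/m\le r$ for $R$:
\[
\int_{T_x^*M}m^{-2}|Wf|^2\,\dee\xi\lesssim\int_{T_xM}\kappa_r(z)\,\big(|h|^2+|X|^2\big)(\exp_xz)\,\dee z .
\]
Integrating in $x$ with \eqref{eq:liouville} gives $\|m^{-1}Wf\|_{L^2}\lesssim\|f\|_{H^{-1}}$. This holds for every $f\in L^2$, and $W$ is an isometry, so interpolation (Proposition \ref{prop:interp}) yields
\[
\nu(S^*M)=\|m^{-\delta}Wf\|_{L^2}^2\lesssim\|f\|_{H^{-\delta}}^2 .
\]

\medskip\noindent\emph{Step 2: the chain rule.}
Fix $\phi$ and put
\[
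\check A_x=(D_x\phi)^{-\top},\qquad\Phi_x=\phi\circ\exp_x,\qquad K=1+rQ^3,\qquad\lambda=Q/r .
\]
On $\{|z|\le r\}$ the second covariant derivative of $\Phi_x$ is $O(Q^2)$, and $D_0\Phi_x=D_x\phi$. For $e\in T_xM$ we also have $|e|\lesssim Q|D_x\phi\,e|$. Therefore
\[
|D_z\Phi_x\,e|\le|D_x\phi\,e|+CrQ^2|e|\lesssim K\,|D_x\phi\,e|\qquad(|z|\le r).
\]
In other words $D_z\Phi_x(D_x\phi)^{-1}$ has norm $\lesssim K$, and so does its transpose $\check A_x(D_z\Phi_x)^\top$. For $g\in H^1(M)$, the product and chain rules now give
\begin{equation}\label{eq:chain}
\big|\check A_x\nabla_z(\chi_r\cdot g\circ\Phi_x)\big|\lesssim Q\,|\nabla\chi_r|\,|g|\circ\Phi_x+K\chi_r\,|\nabla g|\circ\Phi_x .
\end{equation}
Consider the weight
\[
w(x,\xi)=m(\xi)\,\frac{|\check A_x\xi|}{|\xi|}\lesssim\lambda+|\check A_x\xi| .
\]
Since $W(g\circ\phi)(x,\cdot)$ is the Fourier transform of $\chi_r\cdot g\circ\Phi_x$, Plancherel's theorem and \eqref{eq:chain} give
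\[
\int_{T_x^*M}w^2|W(g\circ\phi)|^2\,\dee\xi\lesssim\int_{T_xM}\kappa_r(z)\,\big(\lambda^2|g|^2+K^2|\nabla g|^2\big)(\phi(\exp_xz))\,\dee z .
\]
We integrate in $x$, using \eqref{eq:liouville} and the fact that $\phi$ preserves volume:
\begin{equation}\label{eq:H1}
\|w\,W(g\circ\phi)\|_{L^2}\lesssim\lambda\|g\|_{L^2}+K\|\nabla g\|_{L^2}.
\end{equation}

\medskip\noindent\emph{Step 3: interpolation and duality.}
Let $\Pi$ be the spectral projection of $1-\Delta$ onto $(\lambda^2,\infty)$, and let $g\in H^1$ satisfy $g=\Pi g$. Then $\lambda\|g\|_{L^2}\le\|g\|_{H^1}$, so the right side of \eqref{eq:H1} is at most $2K\|g\|_{H^1}$. Also $\|W(g\circ\phi)\|_{L^2}=\|g\|_{L^2}$. By Proposition \ref{prop:interp},
\[
\|w^\delta\,W(g\circ\phi)\|_{L^2}\lesssim K^\delta\|g\|_{H^\delta}.
\]
As $\phi$ preserves volume and $W$ is an isometry,
\[
|\langle f\circ\phi^{-1},g\rangle|=|\langle Wf,W(g\circ\phi)\rangle|\lesssim K^\delta\,\|w^{-\delta}Wf\|_{L^2}\,\|g\|_{H^\delta}.
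\]
Taking the supremum over such $g$ and recalling the definitions of $w$ and $\nu$, we obtain
\[
\|\Pi(f\circ\phi^{-1})\|_{H^{-\delta}}^2\lesssim K^{2\delta}\|w^{-\delta}Wf\|_{L^2}^2=K^{2\delta}\int_{S^*M}|\check A_xv|^{-2\delta}\,\dee\nu(x,v).
\]
For the remaining frequencies, \eqref{eq:crude} gives
\[
\|(1-\Pi)(f\circ\phi^{-1})\|_{H^{-\delta}}^2\le\lambda^2\|f\circ\phi^{-1}\|_{H^{-1}}^2\lesssim r^{-2}Q^4\|f\|_{H^{-1}}^2 .
\]
The sum of the last two displays is \eqref{eq:key}.
\end{proof}

\section{Low regularity mixing}\label{sec:mixing}

We work with one Lyapunov function until the very last step. Let $\beta_*$ be the number $\beta(2,16)$ that Assumption \ref{ass:lyap} assigns to $\beta=1$. Fix any $\eta_0\in(0,1/(6a_*))$, and set
\[
V_0=V_{\beta_*,\eta_0},\qquad L_n=\prod_{j=1}^n\cQ_1(\phi_j).
\]
Fix $p\in(0,1)$ with $p<p_0$, small enough for Assumption \ref{ass:2pt}. Fix $\gamma\in(0,\Lambda(p))$ for which Assumption \ref{ass:2pt} holds with this $p$ and $V_0$. Implicit constants may depend on these choices. They never depend on $u$ or $f_0$, and they depend on time only where indicated.

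\subsection{Moment bounds}

\begin{lemma}\label{lem:moments}
For $n\ge1$, $0<s\le6$, $b\ge0$ and $(x,v)\in S^*M$,
\begin{align}
\E_uV_0(u_n)^s&\lesssim_sV_0(u)^{s/a_*},\label{eq:V}\\
\E_u\big[L_n^bV_0(u_n)^s\big]&\le\min\big\{C_{b,s}^n\,V_0(u)^s,\ C_{b,s,n}\,V_0(u)^{s/a_*^n}\big\},\label{eq:L}\\
\E_u\cQ_2(\phi^n)^8&\lesssim_nV_0(u),\label{eq:Q}\\
\E_u|\check A^n_xv|^{-p}&\lesssim e^{-\gamma n}V_0(u).\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:A1} to $V_0^6=V_{6\beta_*,6\eta_0}$, with $k=1$ and with $6b/s$ in place of $b$. Jensen's inequality for the power $s/(6a_*)$ then gives
\begin{equation}\label{eq:onestep}
\E_u\big[\cQ_1(\phi_1)^bV_0(u_1)^s\big]\le C_{b,s}V_0(u)^{s/a_*}\le C_{b,s}V_0(u)^s .
\end{equation}
Iterating either bound with the Markov property proves \eqref{eq:L}. Since $V_0^6$ is a Lyapunov function, $\E_uV_0(u_{n-1})^6\lesssim V_0(u)^6$ uniformly in $n$. By \eqref{eq:onestep} and Jensen's inequality, $\E_uV_0(u_n)^s\lesssim\E_uV_0(u_{n-1})^{s/a_*}\lesssim V_0(u)^{s/a_*}$, which is \eqref{eq:V}.

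By the choice of $\beta_*$, we have $\E_u\cQ_2(\phi_j)^{16}\lesssim\E_uV_0(u_{j-1})\lesssim V_0(u)$. The chain rule \eqref{eq:Qchain} gives $\cQ_2(\phi^n)^8\lesssim_nL_n^{32}+\sum_{j\le n}\cQ_2(\phi_j)^{16}$, so \eqref{eq:Q} follows from \eqref{eq:L} with $s=1$.

The left side of \eqref{eq:A} equals $(\hat P^p)^n\mathbf 1(u,x,v)$, which is at most $V_0(u)\|(\hat P^p)^n\mathbf 1\|_{\mathrm{Lip}_{V_0}}$. This norm is $\lesssim e^{-\gamma n}$, because $\hat P^p$ has spectral radius $e^{-\Lambda(p)}<e^{-\gamma}$.
\end{proof}

\subsection{Short time, high frequency decay}

Averaging Proposition \ref{prop:key} gives a Lasota--Yorke inequality.

\begin{lemma}\label{lem:high}
Let $0<\delta\le\frac p6(1-\frac1{a_*})$. There are $N\ge1$ and $C$ such that for all $u\in U$ and $f_0\in L^2$,
\[
\E_u\big[V_0(u_N)\|f_N\|_{H^{-\delta}}^2\big]\le\tfrac12V_0(u)\|f_0\|_{H^{-\delta}}^2+CV_0(u)^3\|f_0\|_{H^{-1}}^2 .
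\]
\end{lemma}

\begin{proof}
Let $Q=\cQ_2(\phi^N)$, and apply Proposition \ref{prop:key} to $f_0$ and $\phi^N$ with
\[
r=r_0/\E_uQ^3 .
\]
This number is not random, so neither is $\nu$. Moreover $K=1+rQ^3$ satisfies $\E_uK\le2$. Multiply \eqref{eq:key} by $V_0(u_N)$ and take expectations.

For the first term, note that $\frac13+2\delta+\frac{2\delta}p\le1$ and $\frac1{a_*}+\frac{2\delta}p\le1$. By H\"older's inequality, \eqref{eq:V} and \eqref{eq:A},
\begin{align*}
\E_u\big[V_0(u_N)K^{2\delta}|\check A^N_xv|^{-2\delta}\big]
&\le\big(\E_uV_0(u_N)^3\big)^{1/3}\,(\E_uK)^{2\delta}\,\big(\E_u|\check A^N_xv|^{-p}\big)^{2\delta/p}\\
&\lesssim e^{-2\delta\gamma N/p}\,V_0(u),
\end{align*}
uniformly in $N$, $x$ and $v$. Integrating against $\nu$, we see that this term contributes at most $C'e^{-2\delta\gamma N/p}V_0(u)\|f_0\|_{H^{-\delta}}^2$, with $C'$ independent of $N$. Choose $N$ so that $C'e^{-2\delta\gamma N/p}\le\frac12$.

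For the second term, \eqref{eq:V} and \eqref{eq:Q} give
\[
r^{-2}\,\E_u\big[V_0(u_N)Q^4\big]\lesssim(\E_uQ^8)^{3/4}\,\big(\E_uV_0(u_N)^2\big)^{1/2}\,(\E_uQ^8)^{1/2}\lesssim_NV_0(u)^3 .\qedhere
\]
\end{proof}

\subsection{Long time, low frequency decay}

The error term in Lemma \ref{lem:high} is controlled by the two point motion.

\begin{lemma}\label{lem:low}
Let $\alpha=\gamma/(4d)$, and let $\delta>0$ be small enough. For all $u\in U$, $n\ge0$ and mean-zero $f_0\in L^2$,
\[
\E_u\big[V_0(u_n)^3\|f_n\|_{H^{-1}}^2\big]\lesssim e^{-\alpha n}\,V_0(u)^4\,\|f_0\|_{H^{-\delta}}^2 .
\]
\end{lemma}

\begin{proof}
Let $G(x,y)$ be the integral kernel of $(1-\Delta)^{-d}$ minus its mean over $M\times M$. It is continuous, by Sobolev embedding. Since $f_0$ has mean zero and $\phi^n$ preserves volume, Assumption \ref{ass:2pt} with $\varphi=G$ gives
\begin{align*}
\E_u\|f_n\|_{H^{-d}}^2&=\iint\E_uG(\phi^n(x),\phi^n(y))\,f_0(x)\overline{f_0(y)}\,\dee x\,\dee y\\
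&\lesssim e^{-\gamma n}V_0(u)\iint\frac{|f_0(x)|^2+|f_0(y)|^2}{\dist(x,y)^p}\,\dee x\,\dee y\lesssim e^{-\gamma n}V_0(u)\|f_0\|_{L^2}^2,
\end{align*}
where the last step uses $p<d$. If $\|f_0\|_{L^2}=1$, then $\|f_n\|_{L^2}=1$ and so $\|f_n\|_{H^{-1}}^2\le\|f_n\|_{H^{-1}}\le\|f_n\|_{H^{-d}}^{1/d}$. In that case H\"older's inequality bounds the expectation in the lemma by $(\E_uV_0(u_n)^6)^{1/2}(\E_u\|f_n\|_{H^{-d}}^2)^{1/(2d)}$. By \eqref{eq:V} and homogeneity,
\[
\E_u\big[V_0(u_n)^3\|f_n\|_{H^{-1}}^2\big]\lesssim e^{-2\alpha n}\,V_0(u)^4\,\|f_0\|_{L^2}^2 .
\]
On the other hand, $\|f_n\|_{H^{-1}}\le C^nL_n\|f_0\|_{H^{-1}}$ by \eqref{eq:crude}. So \eqref{eq:L} provides a constant $B\geq1$ with
\[
\E_u\big[V_0(u_n)^3\|f_n\|_{H^{-1}}^2\big]\le B^n\,V_0(u)^4\,\|f_0\|_{H^{-1}}^2 .
\]
The last two displays are bounds for the linear map $f_0\mapsto V_0(u_n)^{3/2}(1-\Delta)^{-1/2}f_n$, from mean-zero functions into $L^2(\Omega\times M)$. Proposition \ref{prop:interp}, with weight $1$, gives the claimed estimate with $(e^{-2\alpha(1-\delta)}B^\delta)^n$ in place of $e^{-\alpha n}$. For small $\delta$ we have $e^{-2\alpha(1-\delta)}B^\delta\le e^{-\alpha}$.
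\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta$ small enough for Lemmas \ref{lem:high} and \ref{lem:low}, and take $N$ from Lemma \ref{lem:high}. Fix $\mu>0$ with $2\mu<\min\{\alpha,N^{-1}\log2\}$. By density, \eqref{eq:crude} and Fatou's lemma, it suffices to treat mean-zero $f_0\in L^2$.

Let $E_k=\E_u[V_0(u_{kN})\|f_{kN}\|_{H^{-\delta}}^2]$. Apply Lemma \ref{lem:high} conditionally on $\cF_{kN}$, and then Lemma \ref{lem:low}:
\[
E_{k+1}\le\tfrac12E_k+C\,\E_u\big[V_0(u_{kN})^3\|f_{kN}\|_{H^{-1}}^2\big]\le\tfrac12E_k+Ce^{-\alpha kN}V_0(u)^4\|f_0\|_{H^{-\delta}}^2 .
\]
Summing this recursion gives
\begin{equation}\label{eq:blocks}
\E_u\|f_{kN}\|_{H^{-\delta}}^2\le E_k\lesssim e^{-2\mu kN}\,V_0(u)^4\,\|f_0\|_{H^{-\delta}}^2\qquad(k\ge0).
\end{equation}

It remains to reach all times and to replace $V_0^4$ by $V=V_{\beta_*,\eta}$. Both are done by first letting the chain run for a bounded number of steps. Let $\epsilon=\eta/\eta_0\le1$. Then $V^{1/\epsilon}=V_{\beta_*/\epsilon,\eta_0}\ge V_0$, that is, $V_0^\epsilon\le V$. Choose $\ell_0\geq1$ with $4/a_*^{\ell_0}\le\epsilon$. For $n\ge\ell_0$, write $n=\ell+kN$ with $\ell_0\le\ell<\ell_0+N$. Apply \eqref{eq:blocks} conditionally on $\cF_\ell$, then \eqref{eq:crude}, and then the second bound in \eqref{eq:L}:
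\[
\E_u\|f_n\|_{H^{-\delta}}^2\lesssim_\eta e^{-2\mu n}\,\E_u\big[L_\ell^2\,V_0(u_\ell)^4\big]\,\|f_0\|_{H^{-\delta}}^2\lesssim_\eta e^{-2\mu n}\,V_0(u)^\epsilon\,\|f_0\|_{H^{-\delta}}^2 .
\]
For $n<\ell_0$, the same bound follows from \eqref{eq:crude} and from \eqref{eq:L} with $s=\epsilon$. This proves \eqref{eq:main}.
\end{proof}

\appendix
\section{Function spaces and interpolation}\label{app}

We use the norms $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$, where $\Delta$ is the Laplace--Beltrami operator. Thus $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2$, and $H^{-s}$ is dual to $H^s$. In an eigenbasis of $\Delta$, each $H^s$ is a weighted $\ell^2$ space. The following statement is therefore a special case of the Stein--Weiss interpolation theorem for weighted $L^2$ spaces \cite[Theorem 5.4.1]{BL}.

\begin{proposition}\label{prop:interp}
Let $\mathcal H\subset L^2(M)$ be a closed subspace spanned by eigenfunctions of $\Delta$, and let $s\in\{-1,1\}$. Let $Y$ be a $\sigma$-finite measure space, $w$ a measurable function on $Y$ that is positive almost everywhere, and $S:\mathcal H\to L^2(Y)$ a linear map. Suppose that for all $g\in\mathcal H\cap H^s$,
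\[
\|Sg\|_{L^2(Y)}\le C_0\|g\|_{L^2},\qquad\|w\,Sg\|_{L^2(Y)}\le C_1\|g\|_{H^s}.
\]
Then $\|w^\delta Sg\|_{L^2(Y)}\le C_0^{1-\delta}C_1^\delta\|g\|_{H^{s\delta}}$ for all such $g$ and all $\delta\in(0,1)$.
\end{proposition}

Fix a finite atlas of $M$. As in \cite{BFPS}, $\cQ_k(\phi)$ is $1$ plus the supremum of the absolute values of the partial derivatives of orders $1,\dots,k$ of $\phi$ and $\phi^{-1}$, read in any pair of charts. Each term in a second derivative of a composition contains one second derivative, and at most two first derivatives of each factor. Hence
\begin{equation}\label{eq:Qchain}
\cQ_2(\phi_n\circ\dots\circ\phi_1)\lesssim_n\Big(\prod_{j=1}^n\cQ_1(\phi_j)\Big)^2\sum_{j=1}^n\cQ_2(\phi_j).
\end{equation}
If $\phi$ preserves volume, then $g\mapsto g\circ\phi$ is unitary on $L^2$ and has norm $\lesssim\cQ_1(\phi)$ on $H^1$. Its adjoint is $f\mapsto f\circ\phi^{-1}$. By duality and Proposition \ref{prop:interp},
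\begin{equation}\label{eq:crude}
\|f\circ\phi^{-1}\|_{H^{-s}}\lesssim\cQ_1(\phi)\,\|f\|_{H^{-s}},\qquad0\le s\le1 .
\end{equation}
This bound also defines $f\circ\phi^{-1}$ for $f\in H^{-s}$, by continuity.

\begin{thebibliography}{99}

\bibitem{ACF} A.~Agresti, W.~Cooperman and P.~Flynn. Stability of negative-regularity mixing and applications to stochastic fluids. arXiv:2611.03519, 2026.

\bibitem{BG} V.~Baladi and S.~Gou\"ezel. Good Banach spaces for piecewise hyperbolic maps via interpolation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:1453--1481, 2009.

\bibitem{BBPS} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith. Almost-sure exponential mixing of passive scalars by the stochastic Navier--Stokes equations. \emph{Ann. Probab.}, 50:241--303, 2022.

\bibitem{BFPS} J.~Bedrossian, P.~Flynn and S.~Punshon-Smith. Negative regularity mixing for random volume preserving diffeomorphisms. arXiv:2410.19251, 2024.

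\bibitem{BO} S.~Ben Ovadia. Thermodynamic formalism out of equilibrium, Part II: Semi-Ruelle operator, conformal measures, and effective expansion and quasi-compactness. arXiv:2609.12068, 2026.

\bibitem{BZ} T.~B\'enard and Z.~Zhang. Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime. arXiv:2605.27008, 2026.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces: An Introduction}. Springer, 1976.

\bibitem{BC} A.~Blumenthal and W.~Cooperman. Sparse power spectrum for passive scalars under Pierrehumbert flow. arXiv:2610.31241, 2026.

\bibitem{BCZG} A.~Blumenthal, M.~Coti Zelati and R.~S. Gvalani. Exponential mixing for random dynamical systems and an example of Pierrehumbert. \emph{Ann. Probab.}, 51:1559--1601, 2023.

\bibitem{CR} W.~Cooperman and K.~Rowan. Exponential scalar mixing for the 2D Navier--Stokes equations with degenerate stochastic forcing. arXiv:2408.02459, 2024.

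\bibitem{CF} A.~C\'ordoba and C.~Fefferman. Wave packets and Fourier integral operators. \emph{Comm. Partial Differential Equations}, 3:979--1005, 1978.

\bibitem{DD} J.~DeWitt and D.~Dolgopyat. Conservative coexpanding on average diffeomorphisms. arXiv:2503.06855, 2025.

\bibitem{DKK} D.~Dolgopyat, V.~Kaloshin and L.~Koralov. Sample path properties of the stochastic flows. \emph{Ann. Probab.}, 32:1--27, 2004.

\bibitem{FRS} F.~Faure, N.~Roy and J.~Sj\"ostrand. Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances. \emph{Open Math. J.}, 1:35--81, 2008.

\bibitem{Thomine} D.~Thomine. A spectral gap for transfer operators of piecewise expanding maps. \emph{Discrete Contin. Dyn. Syst.}, 30:917--944, 2011.

\bibitem{Tsujii10} M.~Tsujii. Contact Anosov flows and the FBI transform. arXiv:1010.0396, 2010.

\bibitem{Tsujii22} M.~Tsujii. Virtually expanding dynamics. arXiv:2203.16103, 2022.

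\end{thebibliography}

\end{document}
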